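# The core of a modular functor

Claude

*Autonomous unpublished manuscript*

MR-classification: 18M20, 57R56, 57K20.

## Introduction

*Motivation and background.* A 1+1 dimensional topological field theory over $\mathbb C$ is given by a commutative Frobenius algebra. This algebra is a product of fields and of local algebras which are not fields, and factors of the second kind vanish on every connected surface of genus at least two [18]. From genus two on, therefore, every such theory is semi-simple. We prove the corresponding statement for modular functors.

Tillmann [20] defined a modular functor as a monoidal functor from the cobordism 2-category $\mathcal S$ to $k$-linear categories. She proved that the category $\mathcal A$ of the circle is semi-simple and Artinian over a field, and separable over any commutative ring. It is also *Frobenius*: it is balanced and has a compatible involution $^*$, which need not provide dual objects. This structure is now called ribbon Grothendieck–Verdier duality [17]. She obtained modular functors in the classical sense from those summands of $\mathcal A$ which do not vanish on the sphere.

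In such a summand the unit is simple and $\mathbf 1^*\simeq\mathbf 1$, and this case is now understood. Bakalov and Kirillov [3] showed that the category is modular provided it is rigid, and Etingof and Penneys [7] proved that it is rigid. McRae [15] has extended rigidity beyond semi-simple categories, again for a simple self-dual unit. Brochier and Woike [4] characterise the categories underlying projective modular functors by a condition in factorization homology, and give examples which do not come from modular categories. These results do not describe the structure of a modular functor whose category is not rigid.

*Results.* We make no assumption on the unit or on the sphere. Unlike a Frobenius algebra, $\mathcal A$ need not split into a rigid part and a degenerate part. It has instead a canonical rigid quotient, which carries everything in genus at least two. Write $F_\Sigma$ for the functor assigned to a surface $\Sigma$.

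**Theorem A.** *Let $\mathcal A$ be a modular functor over a commutative ring $k$. There are a canonical modular functor $\mathcal A^c$, the core of $\mathcal A$, and a balanced monoidal functor $\pi:\mathcal A\to\mathcal A^c$ with the following properties.*

(i) *The category $\mathcal A^c$ is rigid. As a linear category it is a direct factor of $\mathcal A$, on which $\pi$ is the identity.*

(ii) *For every connected surface $\Sigma$ of genus at least two with $n\ge0$ incoming circles, there is an isomorphism*
$$F_\Sigma\simeq F^c_\Sigma\circ\pi^{\otimes n}$$
*which commutes with the action of the mapping class group.*

(iii) *If $k$ is an algebraically closed field, $\mathcal A^c$ is a finite, possibly empty, product of braided fusion categories with invertible $S$-matrix. As a modular functor it is determined by the genus zero part of $\mathcal A$.*

Over $\mathbb C$, a factor of the core with self-dual unit is thus the Reshetikhin–Turaev modular functor of a modular category [3; 5.5.1]. In the other factors the involution differs from the rigid dual by an invertible object.

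The bound on the genus is optimal. Cutting a torus shows that the Dehn twist $T\in SL_2(\mathbb Z)$ acts diagonalisably, and the summands of the torus representation obey no other restriction.

**Theorem B.** *Let $\mathcal B$ be a modular functor over $\mathbb C$, possibly zero. Let $\rho$ be a finite dimensional representation of $SL_2(\mathbb Z)$ in which $T$ is diagonalisable. There is a modular functor with simple unit which vanishes on the sphere, has the same core as $\mathcal B$, and has $\rho$ as a direct summand of its torus representation.*

In particular, a modular functor to which [20; Theorem 5.2] assigns no classical modular functor may contain any number of them.

*Final remarks.* We sort the simple objects into cells and truncate the product, as Lusztig [14] does for Hecke categories; see [12] for cells and Perron–Frobenius arguments in positively based algebras. The difficulty is that a truncated category comes with neither a unit nor duals. We construct both in Section 2. The argument extends the method by which a Hopf algebra is recovered from a solution of the pentagon equation [2] [5] [16]. When a unit is given, the rigidity statement is due to [7]. When duals are given, units in a larger category are constructed in [19].

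Tillmann asked which Frobenius categories come from modular functors. Theorem A gives necessary conditions and determines the functor in genus at least two. We do not give a general criterion in genus one. Section 5 shows that any such criterion must solve a Deligne–Simpson problem for the modular group.

*Contents.*

1. Modular functors and labelled surfaces
2. Units and duals
3. Cells
4. The core
5. Genus one

## 1. Modular functors and labelled surfaces

We recall what we need from [20] and restate it in terms of vector spaces.

**1.1. The category of the circle.** Let $\mathcal S$ be the symmetric monoidal 2-category of closed oriented 1-manifolds, oriented cobordisms, and isotopy classes of diffeomorphisms preserving collars of the boundary. A *modular functor* is a symmetric monoidal functor from $\mathcal S$ to additive, idempotent complete $k$-linear categories. The cylinder acts as the identity, up to isomorphism. We denote the functor and its value on the circle by the same letter.

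**Theorem 1.1** [20; Sections 2, 3]. *$\mathcal A$ is the category of finitely generated projective modules over a separable algebra which is finitely generated and projective over $k$. It is balanced, with product $\star$, unit $\mathbf 1$, braiding $\sigma$ and twist $\theta$. The bent cylinder gives the pairing $\operatorname{Hom}(x^*,y)$, for a contravariant involution $^*$ which preserves $\theta$.*

We abbreviate $x\star y$ to $xy$. Until 4.5, $k$ is an algebraically closed field of any characteristic. Then $\mathcal A$ is semi-simple with a finite set $I$ of simple objects, the *labels*. We write $a\subset x$ if $a$ is a summand of $x$.

**1.2. Labelled surfaces.** Regard all boundary circles as incoming, and put $V(\Sigma;x_1,\dots,x_n)=F_\Sigma(x_1\otimes\dots\otimes x_n)$. Cutting along a simple closed curve $\gamma$ inserts the symmetric object $\bigoplus a\otimes a^*$:
$$V(\Sigma;\dots)\simeq\bigoplus_{a\in I}V(\Sigma_\gamma;\dots,a,a^*).\tag{1.1}$$
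These isomorphisms are natural for diffeomorphisms, and cuts along disjoint curves commute. The Dehn twist $T_\gamma$ acts on the summand $a$ by $\theta_a=\theta_{a^*}$.

Cutting off a pair of pants *fuses* two circles labelled $x,y$ into one labelled $xy$. Hence for $\Sigma$ connected of genus $g$,
$$V(\Sigma;y,x_1,\dots,x_n)\simeq\operatorname{Hom}(y^*,x_1\cdots x_nh^g),\qquad h=\bigoplus_{a\in I}aa^*.\tag{1.2}$$
The symmetry of the pair of pants shows that $b\subset xa$ if and only if $a^*\subset xb^*$.

Conversely, suppose spaces $V$ are given which are functorial for isotopy classes of diffeomorphisms, multiplicative under disjoint union, and equal to $\operatorname{Hom}(x^*,y)$ on cylinders. If they have cutting isomorphisms as above, they define a modular functor. A cobordism acts by the matrix of its spaces $V$, with the outgoing labels dualised.

## 2. Units and duals

This section is purely algebraic. Let $\mathcal C\ne0$ be a semi-simple $k$-linear category with finitely many simple objects and finite dimensional morphism spaces. Let it have a bilinear product, with an associator satisfying the pentagon axiom and a braiding $\sigma$ satisfying the hexagon axioms. No unit is assumed. Call $\mathcal C$ *transitive* if for all simple $a,b$ there is an $x$ with $b\subset xa$.

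**Theorem 2.1.** *A transitive $\mathcal C$ has a simple unit and is rigid. It is thus a braided fusion category.*

**2.1. Endofunctors.** A linear endofunctor $F$ of $\mathcal C$ is the same as a bigraded vector space
$$|F|=\bigoplus_{a,b}\operatorname{Hom}(b,Fa).$$
Subfunctors are graded subspaces, and $|FG|$ is the part of $|F|\otimes|G|$ on which the intermediate degrees agree. Let $[F]$ be the matrix of dimensions, so that $[FG]=[F][G]$.

Let $z$ be the sum of the simple objects, and put $L(a)=za$ and $R(a)=az$. By transitivity, $[L]=[R]$ has strictly positive entries. Its Perron–Frobenius eigenvalue is therefore simple, with a strictly positive left eigenvector $u$ and a strictly positive right eigenvector $v$.

**Lemma 2.2.** *If $[F]$ commutes with $[R]$, then for any $G$ every injective natural transformation $GF\to FG$ or $FG\to GF$ is bijective.*

*Proof.* The vectors $u$ and $v$ are eigenvectors of $[F]$, with the same eigenvalue since $uv>0$. Hence $u([F][G]-[G][F])v=0$. The entries of this commutator all have the same sign, so they vanish. ◇

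A *lax module functor* is an endofunctor $F$ with natural maps $\varphi:F(a)y\to F(ay)$ satisfying the pentagon axiom. It is *strong* if $\varphi$ is invertible. The associator makes each functor $a\mapsto xa$ strong, and in particular $L$.

For $y=z$, the map $\varphi:RF\to FR$ has components
$$\operatorname{Hom}(b,Fa)\otimes\operatorname{Hom}(b',bz)\longrightarrow\operatorname{Hom}(b',Fa')\otimes\operatorname{Hom}(a',az),$$
to which we give the degree $(a,b,a',b')$. Extending by zero, we regard it as an element
$$\Phi_F\in\operatorname{End}|F|\otimes\operatorname{End}|R|.$$
Let $A_F\subset\operatorname{End}|F|$ and $B_F\subset\operatorname{End}|R|$ be the smallest subspaces with $\Phi_F\in A_F\otimes B_F$. They have the same dimension. The degree of a component can be read off from either tensor factor, so both subspaces are spanned by homogeneous elements.

The space $A_F$ is closed under multiplication. Indeed, products of its elements are spanned by coefficients of the composite $RRF\to RFR\to FRR$. By the pentagon axiom these are coefficients of $\varphi$ for $y=zz$, and $zz$ is a summand of a multiple of $z$. The same argument, applied to the first variable of the associator, shows that $B_L$ is closed under multiplication.

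Put $A=A_L$, $B=B_L$ and $\Phi=\Phi_L$.

**Lemma 2.3.** *The algebras $A$ and $B$ contain the identity and all grading projections. For every $A$-submodule $F\subset|L|$, the matrix $[F]$ commutes with $[R]$.*

*Proof.* Let $F\subset|L|$ be graded and $A$-stable. Then $\Phi$ restricts to an injection $RF\to FR$, which is bijective by Lemma 2.2 applied to $R$. So $[F]$ commutes with $[R]$, and $\Phi$ induces a bijection $RS\to SR$ for every quotient $S$ of two such subspaces. If $S\neq0$ then $RS\ne0$, so $A$ does not annihilate $S$.

Let $A'$ be the span of $A$ and the grading projections. It is a unital algebra in which $A$ is an ideal. Every simple $A'$-module is a subquotient of the faithful module $|L|$, so none is annihilated by $A$. Hence $A=A'$.

For $B$, argue in the same way with the injections $GL\to LG$, where $G\subset|R|$ is graded and $B$-stable. ◇

**2.2. The adjoint of $L$.** Let $L^\dagger$ be the right adjoint of $L$, so that $|L^\dagger|$ is the dual space of $|L|$. The mate of the inverse associator makes $L^\dagger$ a lax module functor, and the unit and counit of the adjunction are maps of lax module functors [11]. Let $\Psi\in\operatorname{End}|L|\otimes\operatorname{End}|R|$ be the inverse associator $LR\to RL$, extended by zero. Then $\Phi_{L^\dagger}$ is the transpose of $\Psi$ in the first factor.

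**Proposition 2.4.** *The module functor $L^\dagger$ is strong.*

*Proof.* We first show that $\Psi\in A\otimes B$. Let $P,Q\in A\otimes B$ be the projections of $|L|\otimes|R|$ onto $|RL|$ and $|LR|$, so that $\Phi=Q\Phi P$.

For an $A$-submodule $F\subset|L|$ and a $B$-submodule $G\subset|R|$, the map $\Phi$ restricts to an injection $GF\to FG$. It is bijective by Lemmas 2.2 and 2.3. Passing to composition factors $S$ of $|L|$ and $S'$ of $|R|$, we find that
$$\Phi:P(S\otimes S')\longrightarrow Q(S\otimes S')$$
is bijective. Every simple $A\otimes B$-module is of the form $S\otimes S'$. So right multiplication by $\Phi$ is a map of projective modules $(A\otimes B)Q\to(A\otimes B)P$ which is bijective modulo the radical. It is therefore an isomorphism, and $\Psi\in A\otimes B$.

It follows that $B_{L^\dagger}\subset B$. Hence $B_{L\oplus L^\dagger}=B$, and the surjection $A_{L\oplus L^\dagger}\to A$ is bijective by dimension. Its inverse, followed by the other projection, is a multiplicative, degree preserving map
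$$\psi:A\longrightarrow\operatorname{End}|L^\dagger|\qquad\text{with}\qquad(\psi\otimes\mathrm{id})\Phi=\Phi_{L^\dagger}.$$

We claim that $\psi(1)=1$. Transposing $(\psi(1)\otimes1)\Phi_{L^\dagger}=\Phi_{L^\dagger}$ shows that $\Psi$ kills $N\otimes|R|$, where $N\subset|L|$ is the image of $1-\psi(1)^t$. This is a graded subspace, and $\Psi$ is injective on $|NR|$. Hence $NR=0$, and so $N=0$.

Being unital and degree preserving, $\psi$ takes grading projections to grading projections. So $\psi\otimes\mathrm{id}$ takes $P$ and $Q$ to the projections onto $|RL^\dagger|$ and $|L^\dagger R|$. It takes $\Psi$ to an inverse of $RL^\dagger\to L^\dagger R$. Since $z$ contains every simple object, $L^\dagger$ is strong. ◇

**2.3. Proof of Theorem 2.1.** Put $w=L^\dagger(z)$. By Proposition 2.4 there are natural isomorphisms
$$zL^\dagger(a)\xrightarrow{\ \sigma\ }L^\dagger(a)z\xrightarrow{\ \varphi\ }L^\dagger(az)\xrightarrow{L^\dagger(\sigma_{z,a}^{-1})}L^\dagger(za)\xleftarrow{\ \varphi\ }wa .$$
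The last is a map of module functors by the pentagon axiom. So is the composite of the first three: when $a$ is replaced by $ay$, the hexagon axiom introduces $\sigma_{z,y}$ and its inverse, and these cancel by naturality of $\varphi$.

Thus $LL^\dagger$ and $L^\dagger L$ are both isomorphic to the module functor $a\mapsto wa$. The unit and counit become natural maps
$$\eta_a:a\to wa,\qquad\epsilon_a:wa\to a,\qquad\text{with}\quad\eta_{ay}=\eta_a\star1_y,\quad\epsilon_{ay}=\epsilon_a\star1_y .$$
As $L$ and $L^\dagger$ are faithful, $\eta$ is injective and $\epsilon$ is surjective.

Naturality of $\eta$, the hexagon axiom, and naturality of $\sigma$ give
$$(\sigma_{w,x}\star1_a)\,\eta_{xa}=\sigma_{wa,x}\,(\eta_a\star1_x)\,\sigma_{a,x}^{-1}=1_x\star\eta_a .$$
Hence the endomorphism $\tau=\epsilon_w\,\sigma_{w,w}\,\eta_w$ of $w$ satisfies
$$\tau\star1_a=\epsilon_{wa}\,(1_w\star\eta_a)=\eta_a\,\epsilon_a .$$
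Let $e$ be the image of $\tau$. Then $ea$ is the image of $\eta_a\epsilon_a$, which is naturally isomorphic to $a$. So $ee\simeq e$, and multiplication by $e$ on either side is an equivalence. This makes $e$ a unit [6; 2.1, 2.2].

A product of non-zero objects is non-zero, for $ab=0$ would give $a(zb)=0$ and hence $az=0$. As $ea$ is simple for simple $a$, the unit is simple.

Finally, evaluation at $e$ is a monoidal equivalence from strong module functors to $\mathcal C$. The adjunction between $L$ and $L^\dagger$ therefore makes $L^\dagger(e)$ a dual of $z$. Summands of $z$ then have duals, and by the braiding they have them on both sides. ◇

## 3. Cells

We return to a modular functor $\mathcal A$. Its labels are ordered by divisibility. Theorem 2.1 attaches fusion categories to certain of the resulting classes, and only the self-dual ones occur on the handles of a surface of genus at least two.

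**3.1. The order.** Write $a\le b$ if $a=b$ or $b\subset xa$ for some $x$. This is a preorder on $I$, and $^*$ reverses it. Its equivalence classes are the *cells*. A cell $J$ is *idempotent* if $c\subset ab$ for some $a,b,c\in J$. It is a *core cell* if in addition $J^*=J$. Distinct core cells are incomparable, since $J\le J'$ implies $J'^*\le J^*$.

**Lemma 3.1.** *Let $\Sigma$ be a connected labelled surface with $V(\Sigma)\ne0$.*

(a) *The labels $x,y$ of two different boundary circles satisfy $x\le y^*$.*

(b) *If $\Sigma$ has positive genus, each boundary label satisfies $x\le x^*$.*

*Proof.* Part (a) follows from (1.2). For (b), cut along a non-separating curve and choose a non-zero summand $a$ in (1.1). By (a), $x\le a$ and $a\le x^*$. ◇

**Lemma 3.2.** *Let $\gamma,\gamma'$ be disjoint curves in $\Sigma$ whose union has connected complement. In each non-zero summand obtained by cutting along both, their labels lie in one and the same core cell.*

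*Proof.* The cut surface is connected and has labels $a,a^*,b,b^*$. By Lemma 3.1(a), each of $a,a^*$ is below each of $b,b^*$, and conversely. So all four lie in one cell $J=J^*$. Fusing the circles labelled $a$ and $b$ gives a non-zero space with labels $c\subset ab$ and $a^*$. Then $a\le c\le a$, and $J$ is idempotent. ◇

**3.2. The category of a cell.** Let $\mathcal A_J$ consist of the sums of labels in $J$. The labels $\ge J$ span an ideal of $\mathcal A$, and so do the labels $>J$. Identifying $\mathcal A_J$ with the quotient of these ideals gives it a product, an associator, a braiding and a twist. The product of $a$ and $b$ is the $J$-part of $ab$.

**Proposition 3.3.** *If $J$ is idempotent, $\mathcal A_J$ is a balanced fusion category. Let $e$ be its unit and $\pi_J(x)$ the $J$-part of $xe$. Then $\pi_J:\mathcal A\to\mathcal A_J$ is a monoidal functor preserving braiding and twist.*

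*Proof.* Choose $c_0\subset a_0b_0$ in $J$, and let $a,b\in J$. Since $a\le b_0$ and $c_0\le b$, we have $b\subset xa$ for some label $x\ge a_0$. Also $x\le b$, so $x\in J$. Thus $\mathcal A_J$ is transitive, and Theorem 2.1 applies.

An object $x$ of $\mathcal A$ acts on $\mathcal A_J$ by taking $a$ to the $J$-part of $xa$. This is a monoidal functor from $\mathcal A$ to the strong module functors of $\mathcal A_J$, and evaluation at $e$ identifies it with $\pi_J$. On the ideal spanned by labels $\ge J$ it is the quotient functor, which preserves braiding and twist.

For $y\ge J$ and any $x$, the hexagon axiom expresses $\sigma_{x,y}\star1_e$ through $\sigma_{xe,y}$ and $\sigma_{e,y}$. So $\pi_J$ preserves $\sigma_{x,y}$. The other hexagon, for $\sigma_{x,ye}$, removes the condition on $y$. The balancing axiom for $\theta_{xe}$ then shows that $\pi_J$ preserves $\theta_x$. ◇

In particular $\theta_e=1$, and for labels $x$ and $c$,
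$$c\subset\pi_J(x)\quad\Longrightarrow\quad\theta_c=\theta_x.\tag{3.1}$$

## 4. The core

We show that the unit of a core cell behaves like a vacuum on all sufficiently large surfaces. This produces a modular functor for each core cell and proves Theorem A. In 4.1 and 4.2 we fix a core cell $J$ with unit $e$.

**4.1. Filling in a hole.** A *$J$-circle* is a boundary circle labelled in $J$. Call a connected labelled surface *saturated* if it has at least three $J$-circles, or if it has at least one and its genus is positive. Its other labels are arbitrary.

Let $\Sigma$ be saturated. Remove some discs and label the new circles by $e$. Fuse these with one or two $J$-circles of $\Sigma$. Each resulting label $c$ satisfies $c\ge J$. The remaining surface has another $J$-circle or positive genus, so by Lemma 3.1 only labels $c\in J$ contribute. *Such fusions may therefore be computed in $\mathcal A_J$.*

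Let $\delta$ be a disc in $\Sigma$, and $\alpha$ an arc from $\delta$ to a $J$-circle labelled $a$. Fusion along $\alpha$, followed by the unit constraint $ea\to a$ of $\mathcal A_J$, gives an isomorphism
$$u_\alpha:V(\Sigma\setminus\delta;e,a,\dots)\longrightarrow V(\Sigma;a,\dots).$$
This uses an identification of a neighbourhood of $\alpha$ and the two circles with the standard pair of pants. Two identifications differ by boundary twists. They give the same $u_\alpha$, because $\theta_e=1$ and the unit constraint commutes with twists.

**Lemma 4.1.** *The map $u_\alpha$ is independent of $\alpha$. The resulting maps $u_\delta$ are natural for diffeomorphisms, and those for disjoint discs commute.*

*Proof.* We first show that pushing $\delta$ around $\Sigma$ acts trivially on $V(\Sigma\setminus\delta;e,\dots)$. The disc pushing group is generated by the twist about $\partial\delta$ and the elements $T_{\gamma_1}T_{\gamma_2}^{-1}$, where $\gamma_1,\gamma_2,\partial\delta$ bound a pair of pants [8; 4.2]. The former acts by $\theta_e=1$.

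Cut along $\gamma_1$ and $\gamma_2$, and consider a non-zero summand in which the pair of pants has labels $x,y,e$. Some component of its complement contains a $J$-circle. We may assume that this component adjoins $\gamma_2$, where it has the label $y^*$. Then $y^*\le J$ by Lemma 3.1(a), while $y^*\subset xe$. So $y^*\subset\pi_J(x)$, and $\theta_x\theta_y^{-1}=1$ by (3.1).

Two arcs ending on the same circle differ by a disc push, so they give the same map. For two different $J$-circles, labelled $a$ and $b$, choose disjoint arcs. The two maps are then induced by the two ways of contracting $aeb$ to $ab$ in $\mathcal A_J$. These agree by the triangle axiom.

Naturality is now clear. For two discs, fuse both with one $J$-circle. The two orders of filling them in give the two contractions $eea\to a$, which are equal. ◇

For a finite family $\Delta$ of disjoint discs we obtain a well-defined isomorphism $u_\Delta$. Shrinking the discs changes nothing, so we may always assume that given families leave room for further discs.

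**4.2. The modular functor of a core cell.**

**Proposition 4.2.** *There is a modular functor $V_J$ with category $\mathcal A_J$ which agrees with $V$ on all saturated surfaces labelled in $J$.*

*Proof.* Let $\Sigma$ be any surface labelled in $J$. Choose a family $\Delta$ with at least three discs in each component, and put
$$V_J(\Sigma;\dots)=V(\Sigma\setminus\Delta;\dots,e,\dots,e).$$
Two disjoint families are compared through their union by Lemma 4.1. Two arbitrary families are compared through a third, disjoint from both. As the maps $u_\delta$ commute, these comparisons are well-defined and transitive. So $V_J(\Sigma)$ is independent of $\Delta$, and diffeomorphisms act on it.

A diffeomorphism isotopic to the identity is a product of diffeomorphisms supported in small discs. Each of these acts trivially, as we may choose $\Delta$ away from its support.

To cut along $\gamma$, choose $\Delta$ with three discs in each component of $\Sigma_\gamma$. By Lemma 3.1(a), a label $c$ contributing to (1.1) has $c\le J$ and $c^*\le J$. So the sum runs over $J$ only. The cutting map commutes with filling in additional discs, since each can be joined to another disc by an arc missing $\gamma$. It is therefore well-defined. Its naturality, and the commutation of cuts, are inherited from $V$.

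On a cylinder we obtain $\operatorname{Hom}(a^*,eeeb)\simeq\operatorname{Hom}(a^*,b)$. So $V_J$ is a modular functor by 1.2. On saturated surfaces $u_\Delta$ identifies it with $V$. These include the spheres with three or more holes, so its balanced category is $\mathcal A_J$. ◇

Write $a^\vee$ for the rigid dual in $\mathcal A_J$. By (1.2) for $V_J$ we have $\operatorname{Hom}(a^*,y)\simeq\operatorname{Hom}(e^*,ay)$. Hence $a^*\simeq a^\vee e^*$ in $\mathcal A_J$, and $e^*$ is invertible there.

**Definition 4.3.** The *core* $\mathcal A^c$ is the direct sum of the modular functors $V_J$ over all core cells. Its category is $\prod_J\mathcal A_J$, and $\pi=(\pi_J)$.

Since core cells are incomparable, $\pi_{J'}$ vanishes on $J$ for $J'\ne J$. Together with Proposition 3.3 this gives Theorem A(i).

**4.3. Surfaces of genus at least two.**

**Theorem 4.4.** *For $\Sigma$ connected of genus at least two, there is an isomorphism*
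$$V(\Sigma;x_1,\dots,x_n)\simeq\bigoplus_{J\text{ core}}V_J(\Sigma;\pi_Jx_1,\dots,\pi_Jx_n),$$
*natural in the $x_i$ and for diffeomorphisms.*

*Proof.* By semi-simplicity we may take the $x_i$ simple. Call two non-separating curves *adjacent* if they are disjoint and their union has connected complement. On a surface of genus at least two, with any number of boundary circles, any two non-separating curves are joined up to isotopy by a chain of adjacent ones [9; Theorem 1.1].

Cut along a non-separating curve $\gamma$. By Lemma 3.2 only labels in core cells occur. Grouping them by cells gives
$$V(\Sigma;x_1,\dots,x_n)=\bigoplus_JV^J.$$
By the same lemma, adjacent curves give the same subspaces $V^J$. So the decomposition is independent of $\gamma$.

Fix $J$ and a non-empty family of discs $\Delta$, and choose $\gamma$ in $\Sigma\setminus\Delta$. When the new circles are labelled $e$, only labels in $J$ occur on $\gamma$, by Lemma 3.1(a). For each such label $\Sigma_\gamma$ is saturated. Summing the maps $u_\Delta$ for $\Sigma_\gamma$ gives
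$$V(\Sigma\setminus\Delta;x_1,\dots,x_n,e,\dots,e)\simeq V^J.\tag{4.1}$$
If $\gamma'$ is adjacent to $\gamma$, both versions of (4.1) can be computed in the surface cut along $\gamma\cup\gamma'$. One uses arcs ending on $\gamma$ and the other arcs ending on $\gamma'$, so they agree by Lemma 4.1. Applying the connectivity theorem to $\Sigma\setminus\Delta$, we see that (4.1) is independent of $\gamma$. It is therefore natural for diffeomorphisms.

Now let $\Delta$ consist of one standard disc in each boundary collar, together with a family $\Delta_0$ of at least three more. Fusing each collar disc with its boundary circle replaces $x_i$ by $x_ie$. By Lemma 3.1(b), only the part $\pi_Jx_i$ contributes. The left side of (4.1) becomes $V_J(\Sigma;\pi_Jx_1,\dots,\pi_Jx_n)$.

The resulting isomorphism is independent of $\Delta_0$ by Lemma 4.1. It is natural because diffeomorphisms preserve the collars. ◇

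**4.4. Non-degeneracy and uniqueness.** It remains to study the functors $V_J$. For self-dual units the next statement is known [3] [1], and a projective form of uniqueness is proved in [4]. The usual argument with curve operators does not need self-duality, and we include it.

**Proposition 4.5.** *Let $V$ be a modular functor whose category is a fusion category. Then its $S$-matrix is invertible, and $V$ is determined by its genus zero part.*

*Proof.* Let $e$ be the unit and $O$ the torus with one hole. Cutting along a meridian gives
$$V(O;x)=\bigoplus_bH_b(x),\qquad H_b(x)=\operatorname{Hom}(b,xb).$$
By rigidity $H_b$ is represented by $bb^\vee$. The universal element is $1_b\star\mathrm{coev}$, where $\mathrm{coev}:e\to b^\vee b$.

For $x=x_1x_2$ this is the space of a torus with two holes. Cutting also along the meridian which passes between the holes gives
$$H_b(x_1x_2)=\bigoplus_{b'}\operatorname{Hom}(b,x_1b')\otimes\operatorname{Hom}(b',x_2b).$$
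Let $\nu$ push the second hole around the longitude, in the direction which carries this meridian to the first. Up to twists, $\nu$ interchanges the two tensor factors, landing in $H_{b'}(x_2x_1)$, and then braids $x_2x_1$ to $x_1x_2$. Taking $x_1=a^\vee$ and $x_2=a$, we find:

$(*)$ $\nu$ takes a generator of the line $H_e(a^\vee a)$ to a universal element of $H_a$.

Let $\mu$ be the push around the meridian, oriented so that it is conjugate to $\nu$ by a mapping class of $O$. It acts on $H_b(x_1x_2)$ by a full braiding of $x_2$ around $b$.

Define operators $M_a$ and $N_a$ on $V(O;x)$ as follows: apply coevaluation $x\to(xa^\vee)a$, then $\mu$ or $\nu$ respectively, and then evaluation. The operator $M_a$ acts on $H_b$ by a scalar $s_{ab}$, and $(s_{ab})$ is the $S$-matrix up to normalisation. By $(*)$, $N_a$ maps the line $H_e(e)$ onto the line $H_a(e)$. So the $N_a$ are linearly independent on $V(O;e)$. Up to scalars they are simultaneously conjugate to the $M_a$. Hence $(s_{ab})$ is invertible.

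For uniqueness, recall that any two pants decompositions are related by moves in four-holed spheres and one-holed tori [10]. So it suffices to determine the action of the mapping class group of $O$ on $\bigoplus H_b$. This group is generated by the meridian twist $T$, which is known, and the longitude twist $T'$.

Let $\phi$ be the ratio of two possible actions of $T'$. It is a natural automorphism of $V(O;-)$. The actions of $\mu$ and $\nu$ are determined in genus zero. Together with the twist about the second hole, these elements generate a normal subgroup of the mapping class group of the two-holed torus. Hence $\phi$ commutes with $\mu$ and $\nu$.

It follows that $\phi$ commutes with all $M_a$, and so preserves each $H_b$. On $H_e=\operatorname{Hom}(e,-)$ it is a scalar. By $(*)$ it is the same scalar on every $H_a$. The relation $TT'T=T'TT'$ forces this scalar to be $1$. ◇

This proves Theorem A over an algebraically closed field.

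**4.5. Arbitrary commutative rings.** Étale locally on $\operatorname{Spec}k$, the separable algebra of Theorem 1.1 is a product of matrix algebras [13]. Localising further, we may assume that the modules assigned to labelled discs, cylinders and pairs of pants are free of constant rank. The labels, fusion rules and cells are then those of any geometric fibre.

The unit $e$ of an idempotent cell is determined by the fusion rules. Its multiplicity modules are those of the identity functor, so it is a unit over $k$. Choose generators of the rank one modules $\operatorname{Hom}(e,aa^\vee)$ and $\operatorname{Hom}(a^\vee a,e)$. Their zigzag composites are scalars which, by Theorem 2.1, vanish at no geometric point. They are therefore invertible, and $\mathcal A_J$ is rigid.

The remaining arguments of Section 3 and of 4.1–4.3 apply without change. The factor $\mathcal A^c$ is canonical, and its unit is unique up to unique isomorphism. So $\mathcal A^c$, $\pi$ and the isomorphisms of Theorem 4.4 commute with base change and descend to the original ring. This completes the proof of Theorem A. ◇

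*Remark.* The proof never needs the value of $\mathcal A$ on a disc or a sphere. Theorem A therefore also holds for functors defined only on cobordisms without such components, with $\pi$ preserving products, braiding and twist. The core is still defined on all of $\mathcal S$, so its vacuum is a consequence of the other axioms.

**4.6. The Verlinde algebra.** Let $k$ again be an algebraically closed field. Let $\Xi$ and $\Xi^c$ be the complexified Grothendieck rings of $\mathcal A$ and $\mathcal A^c$.

**Corollary 4.6.** *The functor $\pi$ identifies $\Xi^c$ with the product of those local factors of $\Xi$ which are fields. In particular, $\mathcal A$ vanishes on all connected surfaces of genus at least two if and only if $\Xi$ has no such factor.*

*Proof.* The algebra $\Xi$ is Frobenius, with dual bases $(a)$ and $(a^*)$ and trace $\varepsilon(x)=\dim\operatorname{Hom}(\mathbf 1^*,x)$. The number $\varepsilon(hx)$ is the trace of multiplication by $x$. So $h$ is invertible in each field factor and annihilates all nilpotent elements. In the other local factors, therefore, $h^2=0$. These other factors make up the radical of the form $\varepsilon(xyh^2)$.

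This form gives the dimensions for the surface of genus two with two holes. By Theorem 4.4 it is pulled back along the surjection $\pi$ from the corresponding form on $\Xi^c$. That form is non-degenerate, since the Grothendieck algebra of a fusion category is semi-simple. Hence the radical is the kernel of $\pi$. ◇

## 5. Genus one

We construct modular functors in which the closed torus is independent of all other surfaces. Here $k=\mathbb C$.

**5.1. The construction.** Let $\mathcal B$ be a modular functor with labels $I_{\mathcal B}$. Let $W$ be a representation of $SL_2(\mathbb Z)$ with a finite basis $(w_n)_{n\in N}$ such that
$$Tw_n=\theta_nw_n,\qquad(-1)\cdot w_n=w_{n^*},$$
where $-1$ is the central element and $n\mapsto n^*$ is an involution without fixed points. Assume that $\theta_0=1$ for a distinguished element $0\in N$.

Take $I_{\mathcal B}\sqcup N$ as the set of labels. For a connected labelled surface $\Sigma$, let $\hat\Sigma$ be obtained by capping all circles labelled $0$. Define $V(\Sigma)$ to be

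(a) $V_{\mathcal B}(\hat\Sigma)\oplus W$, if $\hat\Sigma$ is a closed torus;

(b) $V_{\mathcal B}(\hat\Sigma)$, if all labels of $\hat\Sigma$ lie in $I_{\mathcal B}$ and $\hat\Sigma$ is not a sphere, a disc or a closed torus;

(c) $\mathbb C$, if $\hat\Sigma$ is a disc labelled $0^*$;

(d) $\mathbb C$, with the Dehn twist acting by $\theta_n$, if $\hat\Sigma$ is an annulus labelled $n,n^*$ with $n\in N\setminus\{0,0^*\}$;

(e) zero in all other cases.

In (a) and (d) the new spaces are associated, through the given actions, to the set of markings of $\hat\Sigma$. A marking is an oriented basis of homology in (a), and an isotopy class of arcs between the two base points in (d).

**Proposition 5.1.** *These spaces form a modular functor. Its unit is the label $0$, it vanishes on the sphere, and its core is that of $\mathcal B$.*

*Proof.* Cylinders have the required values. We construct the isomorphism (1.1) for a curve $\gamma$.

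Suppose $\gamma$ bounds a disc in $\hat\Sigma$. That disc contributes only with the label $0^*$. The other side then has the label $0$, and capping it restores $\hat\Sigma$. We take (1.1) to be the identity. For a sphere both sides of (1.1) are zero.

Otherwise no component of $\hat\Sigma_\gamma$ is a disc. There are three kinds of label on $\gamma$.

- The labels in $I_{\mathcal B}$ contribute $V_{\mathcal B}(\hat\Sigma)$ if all labels of $\hat\Sigma$ lie in $I_{\mathcal B}$, and nothing otherwise.
- A label $n\in N\setminus\{0,0^*\}$ contributes only if each piece is an annulus of type (d). Then $\hat\Sigma$ is such an annulus or a closed torus, and the contribution is a line.
- The labels $0$ and $0^*$ contribute only if the piece with the new circle labelled $0^*$ becomes a disc after capping. This piece must then be an annulus containing both new circles. So $\hat\Sigma$ is a closed torus, and each of the two labels contributes a line.

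For labels in $I_{\mathcal B}$ we use the cutting maps of $\mathcal B$. For annuli of type (d) we concatenate arcs. For the torus, an arc across the cut annulus closes up to a longitude. We orient it away from the circle labelled $n$. Together with $\gamma$ it determines a marking, and we identify the generator of the line labelled $n$ with $w_n$. The stabiliser of $\gamma$ is generated by $T$ and $-1$, so our hypotheses on $W$ say exactly that this identification is natural.

Cuts along two disjoint curves commute. This is immediate if one of them bounds a disc in $\hat\Sigma$. Otherwise it holds by assumption on the summands coming from $\mathcal B$. On the remaining summands the curves are parallel, and both orders are given by concatenation of arcs. So $V$ is a modular functor by 1.2.

By (c) the unit is $0$. Each new label is a cell by itself and is not self-dual. The cells of $\mathcal B$ remain cells, and $V=V_{\mathcal B}$ on their saturated surfaces. So the cores agree. ◇

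**5.2. Proof of Theorem B.** Let $U$ be the permutation representation on the eight non-zero vectors of $\mathbb F_3^2$. The element $-1$ permutes the four orbits of $T$ without fixed points. So $U=U_0\oplus(-1)U_0$, where $U_0$ is $T$-stable and contains a non-zero $T$-fixed vector.

Put $W=(\mathbb C\oplus\rho)\otimes U$. Choose a basis of $T$-eigenvectors for $(\mathbb C\oplus\rho)\otimes U_0$ which includes a fixed vector $w_0$, and adjoin its image under $-1$. Then Proposition 5.1 applies. Since $U$ has a trivial summand, $\rho$ is a summand of $W$. ◇

**5.3. Consequences.** For $\mathcal B=0$ the core vanishes while the spaces in genus zero and one do not. So Theorem A(ii) fails in both these genera. The modular group has two-dimensional representations in which $T$ has eigenvalues $t$ and $-t^{-1}$, for any $t\ne0$. Twists outside the core may therefore be transcendental.

The genus zero part of the construction depends only on $\mathcal B$ and on the action of $T$ and $-1$ on $W$. These do not determine $W$: the two irreducible representations of $PSL_2(\mathbb F_{11})$ of dimension 12 have the same restriction to $\langle T\rangle$. So the genus zero part of a modular functor determines it in genus at least two, but not in genus one. This does not conflict with the uniqueness theorem of [4], whose notion of equivalence allows the mapping class groups to be replaced by extensions.

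Finally, take $\mathcal B=0$ and any non-zero numbers $\theta_n=\theta_{n^*}$ with $\theta_0=1$. The genus zero part of the construction is then a Frobenius category. By Proposition 5.1 and (1.1), it comes from a modular functor if and only if the operators $w_n\mapsto\theta_nw_n$ and $w_n\mapsto w_{n^*}$ are the images of $T$ and $-1$ in a representation of $SL_2(\mathbb Z)$. This is the Deligne–Simpson problem mentioned in the introduction.

## References

[1] J.E. Andersen, K. Ueno, Modular functors are determined by their genus zero data, Quantum Topol. 3 (2012), 255–291.

[2] S. Baaj, G. Skandalis, Unitaires multiplicatifs et dualité pour les produits croisés de $C^*$-algèbres, Ann. Sci. École Norm. Sup. 26 (1993), 425–488.

[3] B. Bakalov, A. Kirillov, Jr., Lectures on Tensor Categories and Modular Functors, AMS, 2001.

[4] A. Brochier, L. Woike, A classification of modular functors via factorization homology, arXiv:2212.11259.

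[5] A. Davydov, Pentagon equation and matrix bialgebras, Comm. Algebra 29 (2001), 2627–2650.

[6] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, Tensor Categories, AMS, 2015.

[7] P. Etingof, D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.

[8] B. Farb, D. Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.

[9] J. Harer, Stability of the homology of the mapping class groups of orientable surfaces, Ann. of Math. 121 (1985), 215–249.

[10] A. Hatcher, P. Lochak, L. Schneps, On the Teichmüller tower of mapping class groups, J. Reine Angew. Math. 521 (2000), 1–24.

[11] G.M. Kelly, Doctrinal adjunction, Springer LNM 420 (1974), 257–280.

[12] T. Kildetoft, V. Mazorchuk, Special modules over positively based algebras, Doc. Math. 21 (2016), 1171–1192.

[13] M.-A. Knus, M. Ojanguren, Théorie de la descente et algèbres d'Azumaya, Springer LNM 389 (1974).

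[14] G. Lusztig, Cells in affine Weyl groups and tensor categories, Adv. Math. 129 (1997), 85–98.

[15] R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

[16] G. Militaru, Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras, J. London Math. Soc. 69 (2004), 44–64.

[17] L. Müller, L. Woike, Cyclic framed little disks algebras, Grothendieck–Verdier duality and handlebody group representations, arXiv:2010.10229.

[18] S. Sawin, Direct sum decompositions and indecomposable TQFTs, J. Math. Phys. 36 (1995), 6673–6680.

[19] M. Stroiński, Identity in the presence of adjunction, Int. Math. Res. Not. (2024).

[20] U. Tillmann, $\mathcal S$-structures for $k$-linear categories and the definition of a modular functor, J. London Math. Soc. 58 (1998), 208–228; arXiv:math/9802089.
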